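# ZEROS IN THE INVERSE OF A MOMENT MATRIX VIA THE DUAL BASIS

Claude

*Autonomous unpublished manuscript*

Helton, Lasserre and Putinar determined the entries of an inverse moment matrix that vanish for all product measures, and proved that a related pattern of zeros is equivalent to *conditional triangularity* of the orthonormal polynomials. We give short proofs of both results. Reading the rows of the inverse as the basis dual to the monomials removes the inductions from the original arguments, and a translation of the measure removes the analysis of Laguerre coefficients. An example shows that the convention on the order of monomials in their conditional triangularity theorem cannot be omitted.

**1. Introduction.** A zero off the diagonal of an inverse covariance matrix says that two random variables are uncorrelated once the others have been regressed out; see Whittaker [6]. Helton, Lasserre and Putinar [2] asked what such zeros mean for the matrix $M_d$ of moments of order at most $2d$. They found the zeros of $M_d^{-1}$ forced by independence of the variables, or of groups of variables. They then showed that prescribed zeros in $M_0^{-1},\dots,M_d^{-1}$ are equivalent to *full triangularity* of the orthonormal polynomials and, in the theorem they designate as their main result, to *conditional triangularity*. We reprove these four theorems, under the same numbers 3.1, 4.1, 5.1 and 6.1 and for arbitrary positive definite functionals.

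Each theorem has an easy half, which follows from the classical expression (2.2) for $M_d^{-1}$ in an orthonormal basis. There our argument is that of [2]. The simplification lies in the other halves.

To show that independence forces no further zeros, [2] introduces Laguerre polynomials with parameters and excludes cancellation in (2.2) by comparing degrees in the parameters. We translate the measure until all terms of (2.2) are nonnegative, so that nothing can cancel. To recover triangularity from the zeros, [2] eliminates coefficients by descending induction over the monomials. We regard the rows of the inverse as polynomials. In the fully triangular case the rows of top degree already *are* the orthogonal polynomials. In the conditional case, one orthogonality relation among these rows finishes the proof.

These devices have classical relatives. The first is akin to the checkerboard signs in the inverse of a totally positive matrix [1]; such signs are visible in the matrices computed by Spjut [5] for two independent exponential variables. The second is the regression interpretation of the rows of an inverse covariance matrix [6]. The top-degree corner of an inverse moment matrix is also a standard tool for constructing orthonormal polynomials; see Xu [7], Section 2. For the general question of when a Cholesky factor inherits the zeros of a matrix, see [4] and [3]. Our proofs use no result from these works or from [2].

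**2. Notation and the dual basis.** Let $\mathbb R_r[X]$ be the space of real polynomials of degree at most $r$ in $X=(X_1,\dots,X_n)$. We write $[f]_\alpha$ for the coefficient of $X^\alpha$ in $f$, and say that $f$ *contains* $X^\alpha$ if $[f]_\alpha\neq0$. The relation $\alpha\le\beta$ and the operation $\max(\alpha,\beta)$ are coordinatewise. Thus $\alpha\le\beta$ means that $X^\alpha$ divides $X^\beta$, and $X^{\max(\alpha,\beta)}$ is the least common multiple.

2.1. *Moment matrices and orthonormal polynomials.* Let $L$ be a linear functional on $\mathbb R_{2d}[X]$, for instance integration against a measure. Its moment matrices are
$$M_r=\bigl(L(X^{\alpha+\beta})\bigr)_{|\alpha|,|\beta|\le r},\qquad r\le d.$$
We always assume that $M_d$ is positive definite, so that $\langle f,g\rangle=L(fg)$ is a scalar product on $\mathbb R_d[X]$.

Fix a *graded order* $\prec$, that is, a total order on monomials in which lower degrees come first. The graded lexicographic orders are examples. Gram–Schmidt in this order gives the orthonormal polynomials $p_\alpha$, $|\alpha|\le d$. Up to a scalar, $p_\alpha$ is the only nonzero polynomial that contains no monomial after $X^\alpha$ and is orthogonal to every monomial before $X^\alpha$.

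2.2. *Rows of the inverse.* Fix $r\le d$, let $z_{\alpha\beta}$ be the entries of $M_r^{-1}$, and put
$$q_\alpha=\sum_{|\beta|\le r}z_{\alpha\beta}X^\beta,\qquad |\alpha|\le r.$$
Both $z$ and $q$ depend on $r$, which will be clear from the context. The identity $M_r^{-1}M_r=I$ reads $\langle q_\alpha,X^\beta\rangle=\delta_{\alpha\beta}$. So $(q_\alpha)$ is the basis dual to the monomials, and for $f\in\mathbb R_r[X]$,
$$\langle q_\alpha,f\rangle=[f]_\alpha,\qquad f=\sum_{|\alpha|\le r}\langle f,X^\alpha\rangle\,q_\alpha.\tag{2.1}$$
By Parseval's identity, for any orthonormal basis $(e_\gamma)$ of $\mathbb R_r[X]$,
$$z_{\alpha\beta}=\langle q_\alpha,q_\beta\rangle=\sum_\gamma\,[e_\gamma]_\alpha\,[e_\gamma]_\beta.\tag{2.2}$$
In particular, *$z_{\alpha\beta}=0$ unless some $e_\gamma$ contains both $X^\alpha$ and $X^\beta$.*

**3. Product measures.** In this section and the next, $r=d$ and $|\alpha|,|\beta|\le d$.

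DEFINITION 1. The functional $L$ has *product form* if $L(X^\gamma)=\prod_iL(X_i^{\gamma_i})$ for all $|\gamma|\le2d$. A pair $(\alpha,\beta)$ is a *congenital zero* if $z_{\alpha\beta}=0$ for every $L$ of product form.

THEOREM 3.1. *A pair $(\alpha,\beta)$ is a congenital zero exactly when $|\max(\alpha,\beta)|>d$. Moreover, for a suitable product probability measure, all the other entries of $M_d^{-1}$ are strictly positive.*

PROOF. Let $L$ have product form. For each $i$, choose orthonormal polynomials $h_{i,0},\dots,h_{i,d}$ in $X_i$ with $\deg h_{i,k}=k$. The products
$$e_\gamma=\prod_i h_{i,\gamma_i}(X_i),\qquad|\gamma|\le d,$$
are orthonormal, and by their number they form a basis of $\mathbb R_d[X]$. Since $e_\gamma$ contains only divisors of $X^\gamma$, (2.2) gives $z_{\alpha\beta}=0$ when $|\max(\alpha,\beta)|>d$.

For the converse, let $H_0,\dots,H_d$ be the orthonormal polynomials of the standard normal law, with positive leading coefficients. Take $t$ so large that $H_k^{(j)}(t)>0$ for all $0\le j\le k\le d$. By Taylor's formula, all $k+1$ coefficients of $h_k(x):=H_k(x+t)$ are positive, and the $h_k$ are orthonormal for the normal law $\nu$ of mean $-t$ and variance $1$. For the measure $\nu^{\otimes n}$ and the basis $e_\gamma=\prod_ih_{\gamma_i}(X_i)$, every term of (2.2) is therefore nonnegative. If $|\max(\alpha,\beta)|\le d$, the term $\gamma=\max(\alpha,\beta)$ is present and positive. □

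Any law with finite moments and infinite support would serve in place of the normal law.

**4. Independent groups of variables.** Split the variables into groups $X(1),\dots,X(k)$, and split multi-indices accordingly. Say that $L$ has *partial independence* if $L(X^\gamma)=\prod_jL(X(j)^{\gamma(j)})$ for all $|\gamma|\le2d$. Congenital zeros are now defined with respect to this class of functionals.

THEOREM 4.1. *Put $m_j=\max(|\alpha(j)|,|\beta(j)|)$. Then $(\alpha,\beta)$ is a congenital zero for partial independence exactly when $m_1+\dots+m_k>d$.*

This is the condition in [2], since $m_1+\dots+m_k$ is the least degree of a $\gamma$ with $\gamma(j)\succeq\alpha(j),\beta(j)$ for all $j$.

PROOF. Apply Gram–Schmidt within each group. The products, with one factor from each group and total degree at most $d$, form an orthonormal basis of $\mathbb R_d[X]$. If such a product contains both $X^\alpha$ and $X^\beta$, its $j$th factor has degree at least $m_j$. So $z_{\alpha\beta}=0$ when $\sum m_j>d$.

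Conversely, pass to new coordinates $U_1,\dots,U_n$ by replacing the first variable of each group $X(j)$ with the sum $S_j$ of the variables of that group. Let the $U_i$ be independent, with the law $\nu$ of the preceding proof. Then the groups $X(j)$ are independent. The orthonormal basis $\prod_ih_{\gamma_i}(U_i)$, $|\gamma|\le d$, has nonnegative coefficients as polynomials in $X$. If $\sum m_j\le d$, this basis includes $\prod_jh_{m_j}(S_j)$, which contains both $X^\alpha$ and $X^\beta$. Hence $z_{\alpha\beta}>0$ by (2.2). □

**5. Full triangularity.** The polynomial $p_\alpha$ is *fully triangular* if it contains only divisors of $X^\alpha$.

THEOREM 5.1 (Full triangularity). *All the $p_\alpha$ with $|\alpha|\le d$ are fully triangular if and only if, for each $r\le d$, the matrix $M_r^{-1}$ vanishes at all $(\alpha,\beta)$ with $|\max(\alpha,\beta)|>r$.*

PROOF. Full triangularity gives these zeros by (2.2). Conversely, fix $\alpha$ and take $r=|\alpha|$. Then $|\max(\alpha,\beta)|>r$ unless $\beta\le\alpha$, so $q_\alpha$ contains only divisors of $X^\alpha$, and in particular no monomial after $X^\alpha$. It is also orthogonal to every monomial before $X^\alpha$. Hence $q_\alpha$ is a nonzero multiple of $p_\alpha$. □

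**6. Conditional triangularity.** The variables now form two tuples $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_m)$. We denote the monomial $X^\alpha Y^\beta$ by a single index $a=(\alpha,\beta)$, and write $\bar a=\beta$ for its $Y$-part.

6.1. *The main theorem.* As in [2], monomials of the same total degree are ranked first by their degree in $X$:
$$|a|=|c|\ \text{ and }\ a\preceq c\quad\Longrightarrow\quad|\bar c|\le|\bar a|.\tag{6.1}$$
This property of the order is stated and used in the proof of Theorem 6.1 of [2]. It results from comparing monomials of equal degree group by group, as described in Section 4 there. We allow any graded order satisfying (6.1).

DEFINITION 2. *Conditional triangularity* $(O)_d$ holds if, for all $|a|\le d$, the polynomial $p_a$ contains only monomials $b$ with $\bar b\le\bar a$.

DEFINITION 3. The *zero in the inverse condition* $(V)_r$ holds if the entry $z_{ab}$ of $M_r^{-1}$ vanishes unless there is an index $c$ with
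$$|c|\le r,\qquad c\succeq a,b,\qquad\bar c\ge\bar a,\bar b.\tag{6.2}$$

The theorem of [2] is the equivalence of (i) and (ii) below. Condition (iii) involves only the rows of top degree and makes no reference to the order $\prec$.

THEOREM 6.1 (Conditional triangularity). *The following are equivalent:*

(i) *$(O)_d$ holds.*

(ii) *$(V)_r$ holds for all $r\le d$.*

(iii) *For all $r\le d$ and $|a|=r$, the entry $z_{ab}$ of $M_r^{-1}$ vanishes unless $\bar b\le\bar a$.*

PROOF. (i) ⇒ (ii). If $z_{ab}\ne0$, then by (2.2) some $p_c$ with $|c|\le r$ contains both $a$ and $b$. This $c$ satisfies (6.2).

(ii) ⇒ (iii). Let $|a|=r$ and $z_{ab}\neq0$, and take $c$ as in (6.2). Then $|c|=r$, so $|\bar c|\le|\bar a|$ by (6.1). As $\bar c\ge\bar a$, we get $\bar a=\bar c\ge\bar b$.

(iii) ⇒ (i). Fix $a$ and take $r=|a|$. Since $p_a$ is orthogonal to the monomials before $a$, (2.1) expresses it as a combination of the $q_c$ with $c\succeq a$. All these $c$ have degree $r$. Write $p_a=f+g$, where $f$ collects the terms with $\bar c=\bar a$.

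Let $q_c$ be a term of $g$. Then $c\succ a$, so $\langle q_c,p_a\rangle=[p_a]_c=0$. Also $\langle q_c,q_{c'}\rangle=z_{cc'}=0$ for each term $q_{c'}$ of $f$; otherwise (iii), applied to $z_{cc'}$ and to $z_{c'c}$, would give $\bar c=\bar c'=\bar a$. Thus $g$ is orthogonal to both $p_a$ and $f$, hence to itself, and $p_a=f$. By (iii), $f$ contains only monomials $b$ with $\bar b\le\bar a$. □

6.2. *The role of the order.* Property (6.1) was used only in the step (ii) ⇒ (iii). It cannot be omitted: if "graded lexicographic" is taken variable by variable, without regard to the two groups, then (ii) need not imply (i).

EXAMPLE. Let $y$ be uniform on $[-1,1]$, let $x_1$ and $\eta$ be standard normal, all three independent, and put $x_2=\sqrt{1+y}\,\eta$. Take $X=(x_1,x_2)$, $Y=(y)$ and $d=2$. The ten polynomials
$$1,\ \ y,\ \ y^2-\tfrac13,\ \ x_1^2-1,\ \ x_2^2-1-y;\qquad x_1,\ \ x_1y;\qquad x_2,\ \ x_2\bigl(y-\tfrac13\bigr);\qquad x_1x_2$$
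have positive norm and are pairwise orthogonal. Indeed, the four families have different parities in $(x_1,x_2)$. Within the families, use independence, the identity $x_2^2-1-y=(1+y)(\eta^2-1)$, and $\mathbf E[(1+y)(y-\frac13)]=0$.

Each polynomial in the list is a monomial plus terms of lower degree. Up to normalization, they are therefore the $p_a$ for every graded order. So $(O)_2$ fails, because of $x_2^2-1-y$ and only because of it.

On the other hand, $M_1$ is diagonal, so $(V)_0$ and $(V)_1$ hold. By (2.2), $(V)_2$ needs checking only for $a,b\in\{1,y,x_2^2\}$. For these pairs, (6.2) is satisfied by any quadratic monomial $c\succ x_2^2$ divisible by $y$. In the graded lexicographic order with $x_1\succ x_2\succ y$, take $c=x_1y$. In the one with $x_1\prec x_2\prec y$, take $c=y^2$. In both cases (ii) holds and (i) fails.

6.3. *Partial correlation.* For the application to covariance matrices, [2] takes $d=1$, $Y=(y_1,y_2)$, and lists $X$ before $Y$; see Corollary 6.2 and Example 2 there. This order does not satisfy (6.1), but the dual basis settles the case directly. Condition $(O)_1$ now says only that the last orthonormal polynomial $p_{y_2}$ does not contain $y_1$. The last row $q_{y_2}$ of $M_1^{-1}$ is orthogonal to all earlier monomials, so it is a nonzero multiple of $p_{y_2}$. Hence $(O)_1$ holds exactly when $z_{y_1y_2}=0$. For a centered probability measure, this is the vanishing of the partial correlation of $y_1$ and $y_2$ given $X$.
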